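\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\title{A Short Proof of the Twistor Correspondence\\ for Ward's Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anand showed that the analytic solutions of Ward's chiral model with null
monodromy correspond to framed real holomorphic bundles on a quadric cone.
We prove this using one Neumann series and Birkhoff factorisation. The bundle
is built from the Cauchy data alone, and their analyticity is not used.
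\end{abstract}

\section{Introduction}

Ward's chiral model is an integrable field theory in two space dimensions
whose solitons are localised and can scatter nontrivially \cite{Wa1,Wa3}.
Building on Ward's twistor description \cite{Wa2,Wa4}, Anand \cite{An1}
identified a natural class of its solutions with holomorphic bundles on a
compact surface. We give a simpler proof of his theorem.

The field is a map $J\colon\R^3\to\mathrm{SU}(N)$ satisfying
\begin{equation}\label{ward}
(J^{-1}J_t)_t-(J^{-1}J_x)_x-(J^{-1}J_y)_y+[J^{-1}J_y,J^{-1}J_t]=0 .
\end{equation}
Writing $z=x+iy=re^{i\alpha}$, the boundary condition is
\begin{equation}\label{bc}
J=\I+r^{-1}J_1(\alpha)+O(r^{-2})\qquad(r\to\infty),
\end{equation}
with $J_1$ continuous. As in \cite[\S4]{An1}, this is understood to include
the corresponding decay of first derivatives. We shall need only that
$J_x,J_y,J_t=O(r^{-2})$ on the plane $t=0$. Along a line
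$u\mapsto(x_0+u\cos\theta,\,y_0+u\sin\theta,\,0)$ consider the operator
\begin{equation}\label{ode}
\frac{d}{du}+\tfrac12(1+\cos\theta)\,J^{-1}J_x
+\tfrac12\sin\theta\,J^{-1}(J_t+J_y).
\end{equation}
It has \emph{null monodromy} if, on every such line, the matrix solution that
tends to $\I$ as $u\to-\infty$ also tends to $\I$ as $u\to+\infty$.

Let $(\lambda,\eta)$ be the base and fibre coordinates on $T\PP^1$, let
$Q=T\PP^1\cup\{\infty\}$ be the quadric cone, and let
$\sigma(\lambda,\eta)=(1/\bar\lambda,\,-\bar\eta/\bar\lambda^{2})$.

\begin{main}[Anand]
There is a bijection between
\begin{enumerate}
\item[\rm(1)] analytic solutions of \eqref{ward} and \eqref{bc} for which
\eqref{ode} has null monodromy, and
\item[\rm(2)] isomorphism classes of holomorphic bundles $\V$ of rank $N$ on
$T\PP^1$ that extend to $Q$, carry a real structure over $\sigma$ and a real
framing, and are trivial on the real sections and on the compactified fibres
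over $|\lambda|=1$.
\end{enumerate}
\end{main}

Real structures and framings are defined in \S\ref{twistor}.

The difficulty lies at the equator $|\lambda|=1$, where the
$\bar\partial$--operator defining $\V$ degenerates into \eqref{ode}. Our
observation is that null monodromy lets one make the potential of this
operator arbitrarily small, by a change of gauge that is trivial outside a
compact set. Since the Cauchy kernel obeys an estimate which is uniform up to
the equator, the series that gives local frames elsewhere then works there too.

\begin{remark}\label{extra}
Two hypotheses turn out to be redundant. Triviality on real sections follows
from the other conditions in (2), by Lemma~\ref{real}. In (1), `analytic' can
be weakened to $C^2$, by Remark~\ref{cauchy}.
\end{remark}

\subsection*{Earlier approaches}

The proof in \cite{An1} starts from the Bogomolny equations. It crosses the
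equator by continuing the solution of \eqref{ode} analytically in $\theta$, as
a map into a function space, and propagating it in $t$. It uses the theorem on
formal functions at the vertex of $Q$. It recovers $J$ from a direct image along
a compact double fibration with singular fibres, a fibration studied further
in \cite{Pl}. None of these steps is needed here. The only results on bundles
that we import are two classical facts about $\PP^1$, stated in
\S\ref{twistor}.

Several ingredients are borrowed. The linear system, and its recovery by
Liouville's theorem, are Ward's \cite{Wa1,Wa2}. Working on the plane $t=0$ and
iterating the Cauchy kernel away from the equator are from \cite{An1}; the
same geometry appears in \cite{BP}. Estimates like \eqref{key} are familiar
from scattering theory. For this operator, solutions near the equator have
been studied for small data in \cite{Vi,DTU}, for large regular data in
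\cite{Wu}, and in connection with the non-abelian Radon transform in
\cite{No}. Triviality on real sections was announced in \cite{An1} as an
application of monads, which are developed in \cite{An2}. We use instead the
positivity argument of Gohberg and Krein, as Mason does in \cite{Ma}. For the
explicit construction of the solitons, see \cite{An2,DT}.

\section{Zero curvature and the linear system}

Put $A=J^{-1}J_x$ and $B=J^{-1}(J_t+J_y)$. For $\lambda\in\PP^1\setminus\{-1\}$
let
\[
\zeta=i\,\frac{1-\lambda}{1+\lambda},\qquad
M_1=\partial_x-\zeta(\partial_t-\partial_y),\qquad
M_2=\partial_t+\partial_y-\zeta\partial_x .
\]
Then
\begin{equation}\label{lax}
[M_1+A,\,M_2+B]=(B_x-A_t-A_y+[A,B])-\zeta\,(B_t-B_y-A_x).
\end{equation}
The first term on the right vanishes identically, and the coefficient of
$-\zeta$ is the left side of \eqref{ward}. The combination
$\frac14(1+\lambda)^2\{(M_1+A)+\zeta(M_2+B)\}$ contains no time derivative. It
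equals
\begin{equation}\label{nabla}
\nabla_\lambda=L_\lambda+a_\lambda,\qquad
L_\lambda=\partial_{\bar z}+\lambda^2\partial_z,\qquad
a_\lambda=\tfrac14(1+\lambda)^2A+\tfrac i4(1-\lambda^2)B,
\end{equation}
and we always regard it as an operator on the plane $t=0$. For
$\lambda=e^{i\theta}$ it is $\lambda$ times \eqref{ode}.

\section{Twistor space and bundles on the line}\label{twistor}

Let $Z$ be the fibrewise compactification of $T\PP^1$, and let $G_\infty$ be
its section at infinity. Collapsing $G_\infty$ to a point, the vertex, gives
$Q$. We write $Z_\Omega$ for the part of $Z$ over $\Omega\subset\PP^1$. The real
sections are the curves $G_p$, $p=(x,y,t)\in\R^3$, given by
\[
\eta=\eta_p(\lambda)=z-2it\lambda-\bar z\lambda^2 .
\]
Note that $M_1\eta_p=M_2\eta_p=0$, and that $\sigma$ fixes the points of $G_p$
over the equator.

Let $\D$ be the open unit disc and $\Sph^2=\C\cup\{\infty\}$. The map
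$(z,\lambda)\mapsto(\lambda,z-\lambda^2\bar z)$ is a homeomorphism
$\Sph^2\times\D\to Z_\D$, and we use it to identify these spaces. Off
$G_\infty=\{z=\infty\}$ it is a diffeomorphism. There the Cauchy--Riemann
equations read $L_\lambda F=\partial_{\bar\lambda}F=0$, because these two
independent vector fields annihilate $\lambda$ and $\eta$.

As in \cite[\S4]{An1}, a \emph{real structure} lifts $\sigma$ to an
antiholomorphic map from $\V$ to its dual. In other words, it is a
nondegenerate Hermitian pairing $h\colon\V_q\times\V_{\sigma q}\to\C$ such that
$h(w(q),w'(\sigma q))$ is holomorphic in $q$ for all local holomorphic sections
$w,w'$. A \emph{real framing} is an $h$--orthonormal basis of the fibre at the
vertex. Equivalently, it frames $\V$ along any one compactified equatorial
fibre. Isomorphisms must preserve both structures. Near its vertex $Q$ is
$\C^2/\pm1$, so by Hartogs' theorem isomorphisms and pairings given over
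$T\PP^1$ extend uniquely to $Q$. We pull bundles back from $Q$ to $Z$ without
changing notation. The framing then becomes a frame along $G_\infty$.

We use two standard facts; see \cite[Chapter I, \S\S4--5]{Sa}.
\begin{enumerate}
\item[(S)] Every holomorphic bundle on $\PP^1$ is a sum of line bundles
$\mathcal O(k)$.
\item[(R)] Let $M$ be a complex manifold. A holomorphic bundle on
$\PP^1\times M$ that is trivial on $\PP^1\times\{m_0\}$ is trivial on
$\PP^1\times M'$ for some neighbourhood $M'$ of $m_0$.
\end{enumerate}
A frame of a trivial bundle on $\PP^1$ is determined by its value at one point.
So (R) shows that normalised frames depend holomorphically on parameters.

For $0<\rho<\rho'<1$, cover $\PP^1$ by a belt and a pair of caps:
\[
\Omega_1=\{\rho<|\lambda|<1/\rho\},\qquad
\Omega_2=\{|\lambda|<\rho'\}\cup\{|\lambda|>1/\rho'\}.
\]
We are free to move $\rho$ and $\rho'$ closer to $1$.

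\begin{lemma}\label{split}
Let $F\colon(\Omega_1\cap\Omega_2)\times M\to\mathrm{GL}_N(\C)$ be holomorphic,
with $F(\cdot,m_0)=\I$. For $m$ in a neighbourhood $M'$ of $m_0$ we have
$F=F_2^{-1}F_1$, where $F_j\colon\Omega_j\times M'\to\mathrm{GL}_N(\C)$ is
holomorphic and $F_1(-1,m)=\I$. Both factors equal $\I$ for every $m$ with
$F(\cdot,m)=\I$.
\end{lemma}

\begin{proof}
Apply (R) to the bundle with transition matrix $F$. The last assertion is
Liouville's theorem.
\end{proof}

\begin{lemma}\label{real}
Let $\V$ be a bundle on $Q$ with a real structure and a real framing, trivial
on the fibres over $|\lambda|=1$. For $\rho$ near $1$, the framing extends to a
unique holomorphic frame $e$ over $Z_{\Omega_1}$. This frame is
$h$--orthonormal, and $\V$ is trivial on every real section.
\end{lemma}

\begin{proof}
The frame exists by (R). The functions $h(e_j(q),e_k(\sigma q))$ are
holomorphic, hence constant on fibres, and they equal $\delta_{jk}$ on
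$G_\infty$.

The pairing identifies $\V|_{G_p}$ with its conjugate dual, so its splitting
type is symmetric under $k\mapsto-k$. If it is not trivial, it therefore has a
section $w\not\equiv0$ with a zero. The function $h(w(q),w(\sigma q))$ is
holomorphic on $G_p$ and has a zero, so it vanishes identically. Over the
equator $\sigma q=q$ and $h$ is positive definite. Hence $w$ vanishes on a
circle, a contradiction.
\end{proof}

\section{The holomorphic bundle}\label{forward}

Let $J$ be as in (1). In this section we use only null monodromy and the fact
that $A$ and $B$, on the plane $t=0$, are continuous, $\mathfrak{su}(N)$--valued
and $O(r^{-2})$. Derivatives are taken in the sense of distributions.
Mollification shows that the product rule holds for continuous functions $w$
with $L_\lambda w$ continuous. We write $|\cdot|$ for the Hilbert--Schmidt norm.

Given $\theta$, define coordinates $u,v$ by $z=e^{i\theta}(u+iv)$. For a
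continuous matrix function $b(z)$ put
\[
[b]=\sup_\theta\int_\R\Bigl(\sup_v|b|+\|b\|_{L^2_v}\Bigr)\,du .
\]
Direct integration gives, with an absolute constant $C$,
\begin{equation}\label{small}
[b]\le C\sup\,(1+r)^{7/4}|b|,\qquad\text{and}\qquad
[b]\le C\epsilon\sup|b|
\end{equation}
if, for the second bound, $b$ is supported in a disc of radius $\epsilon\le1$.

\begin{lemma}\label{neumann}
Let $b_\lambda$ be a polynomial in $\lambda$ whose coefficients are continuous
matrix functions of $z$ of size $O(r^{-2})$. Suppose that
$[b_\lambda]\le\delta\le\frac14$ for all $\lambda$ in an open set
$\Omega\subset\D$. Then there is a continuous matrix function $\phi$ on
$\Sph^2\times\Omega$, holomorphic in $\lambda$, such that
\[
(L_\lambda+b_\lambda)\phi=0,\qquad \phi(\infty,\lambda)=\I,\qquad
\|\phi(\cdot,\lambda)-\I\|_{L^2(r<R)}\le4\delta\sqrt{2R}\quad(R>0).
\]
\end{lemma}

\begin{proof}
Since $L_\lambda=(1-|\lambda|^4)\partial_{\bar\eta}$, a fundamental solution is
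the Cauchy kernel $k_\lambda=1/\pi(z-\lambda^2\bar z)$. Define
\[
w_0=\I,\qquad w_{n+1}=-k_\lambda*(b_\lambda w_n).
\]
The kernel is a holomorphic function of $\lambda\in\D$ with values in
$L^{3/2}+L^3$, and $(1+r)^{-2}\in L^3\cap L^{3/2}$. By induction, each $w_n$
with $n\ge1$ is therefore a holomorphic function of $\lambda$ with values in the
continuous functions vanishing at infinity.

Take $\theta=\arg\lambda$, so that
\[
k_\lambda=\frac{e^{-i\theta}}{\pi\bigl((1-|\lambda|^2)u+i(1+|\lambda|^2)v\bigr)} .
\]
For real $c\ne0$, the Fourier transform of $1/(c+iv)$ has modulus
$2\pi e^{-|c\xi|}$ on one half-line and vanishes on the other. So for $u\neq0$,
convolution in $v$ with $k_\lambda(u,\cdot)$ has norm at most $2$ on $L^2$.
Writing $\|w\|=\sup_u\|w\|_{L^2_v}$, Minkowski's inequality gives
\begin{equation}\label{key}
\|k_\lambda*f\|\le2\int_\R\|f\|_{L^2_v}\,du ,
\end{equation}
with a constant independent of $\lambda$. Hence $\|w_n\|\le(2\delta)^n$ for
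$n\ge1$.

For uniform convergence, keep $\lambda$ in a compact subset of $\Omega$, so
that $|k_\lambda|\le C/r$, and split the kernel at $r=\kappa$. The inner part
has $L^1$ norm $O(\kappa)$, and the outer part has finite norm $\|\cdot\|$.
Applying the Cauchy--Schwarz inequality in $v$ to the outer part, and taking
$\kappa$ small, we get
\[
\sup|w_{n+1}|\le\tfrac12\sup|w_n|+C'\|w_n\|\qquad(n\ge1).
\]
Thus $\sup|w_n|=O(n2^{-n})$. The sum $\phi=\sum w_n$ satisfies
$\phi=\I-k_\lambda*(b_\lambda\phi)$ and $\|\phi-\I\|\le4\delta$, which proves
the lemma.
\end{proof}

If $(L_\lambda+b)\phi=0$ on the plane, with $b$ traceless and
$\phi(\infty)=\I$, then $\det\phi$ is an entire function of $\eta$ tending to
$1$. So in that case
\begin{equation}\label{det}
\det\phi=1 .
\end{equation}

\subsection{Over the open hemisphere}

A \emph{holomorphic gauge} on an open subset of $\Sph^2\times\D$ is a
continuous invertible matrix function $\phi$ which is holomorphic in $\lambda$,
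satisfies $\nabla_\lambda\phi=0$ for finite $z$, and equals $\I$ where
$z=\infty$. For two such gauges, $\phi^{-1}\phi'$ satisfies the Cauchy--Riemann
equations off $G_\infty$, and it is continuous and equal to $\I$ on $G_\infty$.
It is therefore holomorphic, by Riemann's extension theorem.

Given $z_0\in\Sph^2$, let $0\le\chi\le1$ be a continuous function on $\Sph^2$,
equal to $1$ near $z_0$ and supported in a small neighbourhood of $z_0$. By
\eqref{small}, $[\chi a_\lambda]\le\frac14$ for all $\lambda\in\D$.
Lemma~\ref{neumann} and \eqref{det} give a holomorphic gauge on
(a neighbourhood of $z_0$)$\,\times\,\D$.

We declare the columns of these gauges to be holomorphic frames. This turns
$Z_\D\times\C^N$ into a holomorphic bundle $\E$. Its standard basis is
holomorphic along each curve $z=\text{constant}$, and in particular frames $\E$
along $G_\infty$.

\subsection{Null monodromy near the equator}

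Fix $\mu$ with $|\mu|=1$. Solving \eqref{ode} on all lines of direction $\mu$,
with value $\I$ at $u=-\infty$, gives a continuous unitary function $U_\mu(z)$
with $\nabla_\mu U_\mu=0$. Note that $U_{-1}=\I$. By null monodromy we may
integrate from whichever end of the line is reached by moving away from the
origin, so $U_\mu-\I=O(1/r)$.

\begin{lemma}\label{equator}
For $\rho$ near $1$ there is a unique holomorphic gauge $\psi$ on
$\Sph^2\times\{\rho<|\lambda|<1\}$. It has determinant $1$, and
$\psi(\cdot,\lambda)\to U_\mu$ in $L^2_{\rm loc}$ as $\lambda\to\mu$, for every
$\mu$ on the equator.
\end{lemma}

\begin{proof}
Fix $\mu$ and $0<\delta\le\frac14$. Let $\chi_R(z)=\chi(z/R)$, where $\chi$ is
now smooth, compactly supported and equal to $1$ for $r\le1$. The function
$g_R=\I+\chi_R(U_\mu-\I)$ tends uniformly to $U_\mu$ as $R\to\infty$, and
\[
\nabla_\mu g_R=(1-\chi_R)a_\mu+(L_\mu\chi_R)(U_\mu-\I).
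\]
The right side is supported in $r\ge R$ and is $O(r^{-2})$ uniformly in $R$.
Hence $[\nabla_\mu g_R]=O(R^{-1/4})$ by \eqref{small}.

Take $R$ large and then mollify $g_R$. Mollification changes $g_R$ and
$L_\mu g_R$ by uniformly small amounts on a fixed compact set. We obtain a
smooth invertible $g$, equal to $\I$ outside a compact set, with
\[
\sup|g-U_\mu|\le\delta,\qquad[g^{-1}\nabla_\mu g]<\delta .
\]
The potential $b_\lambda=g^{-1}\nabla_\lambda g$ is a polynomial in $\lambda$
with coefficients $O(r^{-2})$. So $[b_\lambda]\le\delta$ for all $\lambda$ near
$\mu$. Lemma~\ref{neumann} supplies $\phi$ for those $\lambda$ that lie in $\D$,
and $\psi=g\phi$ satisfies $\nabla_\lambda\psi=0$. By \eqref{det} it is a
holomorphic gauge of determinant $1$. Moreover, on any bounded set,
$\|\psi-U_\mu\|_{L^2}=O(\delta)$.

Two holomorphic gauges defined on a whole fibre agree there, by Liouville's
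theorem. So $\psi$ does not depend on $\mu$, $\delta$ or $g$. Compactness of the
equator gives $\rho$, and letting $\delta\to0$ gives the limit.
\end{proof}

\subsection{The real structure}

Let $\E^\dagger$ be the bundle on $\sigma(Z_\D)$ whose fibre at $\sigma q$ is
the conjugate dual of $\E_q$. A frame $\phi$ of $\E$ has a dual frame
$\phi^\dagger$, and a transition matrix $F$ becomes the holomorphic matrix
$((F\circ\sigma)^{*})^{-1}$.

Glue $\E$ and $\E^\dagger$ to the trivial bundle on $Z_{\Omega_1}$ by
identifying $\psi$ and $\psi^\dagger$ with its standard frame $e$. The result is
a holomorphic bundle $\V$ on $Z$. It is trivial on the equatorial fibres and
framed along $G_\infty$. Pair $\E$ with $\E^\dagger$ tautologically, and declare
$e$ orthonormal. These two rules agree on the overlaps, so they define a real
structure, for which the framing is orthonormal.

\subsection{The section at infinity and the vertex}

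The holomorphic gauge near $z=\infty$ and its dual form a frame $e_\infty$ of
$\V$ near $G_\infty$ over $\Omega_2$. The function $s=\lambda/\eta$ is
holomorphic on a neighbourhood of the whole of $G_\infty$ and vanishes on
$G_\infty$. Over $\Omega_1\cap\Omega_2$ it is a fibre coordinate, so there
$e=e_\infty F(\lambda,s)$ with $F(\lambda,0)=\I$.

Apply Lemma~\ref{split} with parameter $s$. The frames $eF_1(\lambda,s)^{-1}$
and $e_\infty F_2(\lambda,s)^{-1}$ agree on their overlap. Together they
trivialise $\V$ on a neighbourhood of $G_\infty$, extending the framing. Hence
$\V$ descends to $Q$. By Lemma~\ref{real} it is trivial on real sections, so it
belongs to the set (2). We denote it by $\V(J)$.

\section{Inverse construction: factorisation on real sections}

Now let $\V$ be any bundle in (2), and let $e$ be the frame of
Lemma~\ref{real}. Let $f_p$ be the holomorphic frame of $\V|_{G_p}$ that agrees
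with $e$ at $\lambda=-1$. By (R), applied with $p$ complex, it depends
analytically on $p$. Define $\Psi$ and $J$ by
\[
e|_{G_p}=f_p\,\Psi(p,\lambda)\quad(\lambda\in\Omega_1),\qquad
J(p)=\Psi(p,1)^{-1}.
\]
Thus $J$ is analytic and $\Psi(p,-1)=\I$.

\subsection{The field equation}

The pairings of the members of $f_p$ are holomorphic on $G_p$, hence constant.
So $f_p$ is orthonormal, and $\Psi$ is unitary on the equator. The line bundle
$\det\V$ has degree zero on every fibre of $Z$. By (S) and (R), $\det e$
therefore extends to a nowhere vanishing section over $Z$. It follows that
$\det\Psi(p,\cdot)$ is holomorphic on $\PP^1$, and so equals $1$. Hence $J$
takes values in $\mathrm{SU}(N)$.

For any local holomorphic frame $e'$ of $\V$, write
$e'|_{G_p}=f_p\Psi'(p,\lambda)$. A change of $e'$ multiplies $\Psi'$ on the right
by a holomorphic function of $(\lambda,\eta_p(\lambda))$, which $M_1$ and $M_2$
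annihilate. So $(M_j\Psi')\Psi'^{-1}$ is independent of $e'$, and is holomorphic
in $\lambda$ on $\PP^1\setminus\{-1\}$. At $\lambda=-1$ take $e'=e$. The
derivatives of $\Psi$ in $p$ vanish there and cancel the simple pole of $\zeta$.
Thus $(M_j\Psi')\Psi'^{-1}$ is constant in $\lambda$. Evaluating at $\lambda=1$,
where $\zeta=0$, gives
\begin{equation}\label{linear}
(M_1+A)\Psi'=(M_2+B)\Psi'=0,
\end{equation}
with $A=J^{-1}J_x$ and $B=J^{-1}(J_t+J_y)$. By \eqref{lax}, $J$ solves
\eqref{ward}.

\subsection{The boundary conditions}\label{boundary}

Extend the framing to a frame $e_\infty$ near the vertex. After shrinking
$\Omega_1$, we have $e=e_\infty F(\lambda,1/\eta)$ for $\lambda\in\Omega_1$ and
$|\eta|$ large, with $F(\lambda,0)=\I$. In the variables $s=1/r$, $\alpha$ and
$\tau=t/r$,
\[
\frac1{\eta_p(\lambda)}
=\frac{s}{e^{i\alpha}-2i\tau\lambda-e^{-i\alpha}\lambda^2}.
\]
For $\tau=0$ and $\alpha$ real, the zeros of the denominator lie on the equator.
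So for complex $(s,\alpha,\tau)$ near a real point $(0,\alpha_0,0)$, they stay
away from the closure of $\Omega_2$. The part of $G_p$ over $\Omega_2$ then lies
in the domain of $e_\infty$.

Apply Lemma~\ref{split} to $F(\lambda,1/\eta_p(\lambda))$, with parameters
$(s,\alpha,\tau)$. The frame $eF_1^{-1}=e_\infty F_2^{-1}$ of $\V|_{G_p}$ agrees
with $e$ at $\lambda=-1$, so it is $f_p$. Therefore
\begin{equation}\label{infinity}
e=f_pF_1\ \text{ over }\Omega_1,\qquad e_\infty=f_pF_2\ \text{ over }\Omega_2,
\end{equation}
where $F_1=\Psi$ and $F_2$ are analytic in $(s,\alpha,\tau)$ and equal $\I$ at
$s=0$. In particular
\[
J=\I+r^{-1}H(1/r,\alpha,t/r)
\]
with $H$ analytic near the circle $s=\tau=0$. This gives \eqref{bc}, with
$J_1=H(0,\alpha,0)$, and shows that \eqref{bc} may be differentiated any number
of times.

By \eqref{linear}, $\Psi(\cdot,e^{i\theta})$ solves \eqref{ode} on every line of
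direction $e^{i\theta}$ in the plane $t=0$. It tends to $\I$ at both ends, so
the monodromy is null. Thus $J$ belongs to the set (1). We denote it by $J(\V)$.

\subsection{The two constructions are inverse}\label{inverse}

Start with $\V$, and let $J=J(\V)$. The frames $f_p$ with $t=0$, together with
the framing on $G_\infty$, trivialise $\V$ over $Z_\D=\Sph^2\times\D$. This
trivialisation is continuous at $z=\infty$ by \eqref{infinity}. By
\eqref{linear}, the matrices that represent $e$, $e_\infty$ and the local
holomorphic frames off $G_\infty$ in this trivialisation are holomorphic gauges.
Hence $\V|_{Z_\D}$ is identified with $\E$, and $e$ with $\psi$. The real
structure then identifies $\V|_{\sigma(Z_\D)}$ with $\E^\dagger$, and $e$ with
$\psi^\dagger$. So $\V\cong\V(J)$, compatibly with the real structures and
framings.

Conversely, start with $J$. Let $\Psi$ and $J'$ be obtained from $\V(J)$, and
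restrict $\Psi$ to $t=0$. For $p=(x,y,0)$ and $\lambda\in\D$, let $K(z,\lambda)$
be the matrix of $f_p$ in the standard basis of $\E$. It is continuous, and
holomorphic in $\lambda$. Near the equator
\[
K=\psi\Psi^{-1},
\]
so $\det K=1$ on the whole disc. We claim that $K=\I$.

Let $\chi\ge0$ be a continuous compactly supported function on the plane with
integral $1$. The function $\int\chi K\,dx\,dy$ is holomorphic on $\D$. By
Lemma~\ref{equator}, its limit at each boundary point $\mu$ is
$\int\chi\,U_\mu\Psi(\cdot,\mu)^{-1}\,dx\,dy$. This is an average of unitary
matrices, so has operator norm at most $1$. Apply the maximum principle and let
$\chi$ concentrate at a point: $K$ has operator norm at most $1$ everywhere.
Since $\det K=1$, it is unitary. Then $K^{-1}=K^*$ is both holomorphic and
antiholomorphic in $\lambda$, so $K$ is independent of $\lambda$. Letting
$\lambda\to-1$, where $U_{-1}=\Psi(\cdot,-1)=\I$, proves the claim.

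Thus $\psi=\Psi$, and $J$ and $J'$ have the same potential
$a_\lambda=-(L_\lambda\psi)\psi^{-1}$ for an open set of $\lambda$. By
\eqref{nabla} they have the same $A$ and $B$ on $t=0$. As both maps tend to $\I$
at infinity, equality of $A$ gives $J=J'$ on that plane. Equality of $B$ then
gives $J_t=J'_t$ there. Equation \eqref{ward} determines all higher time
derivatives from these data, so $J=J'$ by analyticity. The Main Theorem is
proved.\hfill$\square$

\begin{remark}\label{cauchy}
Analyticity of the given solution was used only in the last step. Consider
Cauchy data with $J\in C^1$ tending to $\I$, with $J_t$ continuous, with
$J_x,J_y,J_t=O(r^{-2})$, and with null monodromy. By \S\ref{forward} and
\S\ref{inverse}, they are the data of a solution in (1), which is analytic and
exists for all time. Any $C^2$ solution with these data coincides with it.
Indeed, the difference $w$ satisfies
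$|w_{tt}-w_{xx}-w_{yy}|\le C(|w|+|dw|)$ on compact sets, and so vanishes by the
energy inequality on light cones.
\end{remark}

\end{document}
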